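\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}

\title{Bi-invariant functions and linearity of doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing

\begin{abstract}
We give short proofs of the theorems of Douba and Tsouvalas on linearity and nonlinearity of doubles of matrix groups. For doubles along compact subgroups, one averaged polynomial and one transvection suffice. This also saves an indeterminate and replaces an exponential bound on the dimension by a quadratic one.
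\end{abstract}

\maketitle

\section{Introduction}

Call a group \emph{linear} if it is isomorphic to a group of invertible matrices over an integral domain. The \emph{double} $\Gamma\ast_\Lambda\Gamma$ of a group $\Gamma$ along a subgroup $\Lambda$ is formed by amalgamating two copies of $\Gamma$ via the identity map of $\Lambda$. When $\Gamma$ is linear, so is its double along the trivial subgroup \cite{Nisnevich,Shalen}, but other doubles of $\Gamma$ need not be \cite{Wehrfritz}. Douba and Tsouvalas \cite{DT} showed that compactness plays a decisive role here. The purpose of this note is to give simpler proofs of their two principal theorems, and of the combination theorem that underlies their positive results. These are Theorems~\ref{negative}, \ref{compact}, and~\ref{block} below, numbered as in \cite{DT}.

The first is an obstruction to linearity.

\begin{theorem}\label{negative}
Let $\Gamma$ be an irreducible lattice in a semisimple real algebraic group $\mathsf{G}$ without compact factors, and assume that $\mathsf{G}$ is locally isomorphic to none of the groups $\mathsf{SO}(n,1)$, $\mathsf{SU}(n,1)$. If $\Lambda<\Gamma$ has infinite index and $\Gamma\ast_\Lambda\Gamma$ is linear, then $\Lambda$ is cocompact in its Zariski-closure in $\mathsf{G}$.
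\end{theorem}

The proof in \cite{DT} has two cases. If $\Lambda$ has infinite covolume in its Zariski-closure, the result is quoted from Tholozan--Tsouvalas \cite[Cor.~5.3]{TT}. Otherwise, the fact that opposite horospherical subgroups generate is used to place a free group inside a nilpotent one. We take the Zariski-closure in the $\Q$-group defining $\Gamma$, compact factors included, and a single argument then covers both cases. It requires neither the result of \cite{TT} nor the generation theorem. The strategy of comparing two superrigid extensions comes from \cite{CST,TT}, and the final contradiction is that of \cite{DT}, so this proof is a shortening of theirs.

For the positive theorem, the route is different and the conclusion is stronger.

\begin{theorem}\label{compact}
Let $K$ be a subfield of $\R$, let $n\geq2$, and let $\mathsf{C}$ be a compact subgroup of $\SL_n(\R)$ cut out by polynomials over $K$ of degree at most $r$ in the matrix entries. Put $\Lambda:=\mathsf{C}\cap\SL_n(K)$. Then $\SL_n(K)\ast_\Lambda\SL_n(K)$ embeds in $\SL_m(K[t])$, where
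\[
m=n+\binom{n^2+2r}{2r}.
\]
\end{theorem}

The target in \cite[Thm.~1.2]{DT} is $\SL_{2^{4D}}(K[s,t])$, where $D=\binom{n^2+r}{r}$ is the number of monomials of degree at most $r$. Each monomial of degree at most $2r$ is a product of two of these, and $n\leq D$ because $r\geq1$. Hence $m\leq D+D^2\leq 2^{4D}$, and Theorem~\ref{compact} contains the original statement.

Douba and Tsouvalas proceed through a chain of reductions. Chevalley's theorem and an exterior power turn $\mathsf{C}$ into the stabilizer of a line in an orthogonal group. Two copies of a symmetric square detect this stabilizer by two matrix entries, and a direct sum gathers these entries into a block. The action on a matrix algebra, conjugated by a polynomial matrix, compresses the block into a single entry, to which a degree argument applies. We keep only the degree argument. Averaging the sum of the squares of the defining equations gives a $\Lambda$-bi-invariant polynomial that vanishes on $\SL_n(K)$ exactly along $\Lambda$. In the representation spanned by its own translates, this polynomial is already the required matrix coefficient. Both of these devices are classical in invariant theory, and for the orthogonal group the bi-invariant function $\operatorname{tr}(gg^{\mathsf T})$ appears in \cite[Thm.~3.2]{DT}.

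No novelty is claimed for the degree argument (Lemma~\ref{transvection}), which we nevertheless prove in full. It is an instance of Shalen's leading-coefficient method \cite[Prop.~1.3]{Shalen} and a variant of \cite[Thm.~2.1(1)]{DT}. The computation with a transvection is the one Wise uses for tubular groups and graph manifold groups \cite{WiseTubular,WiseGraph}, and Wu and Ye \cite{WY} have a criterion of the same kind for graphs of groups. Our contribution lies in the choice of a vector and a covector to which it applies.

\subsection*{Organization of the paper}
Section~\ref{s:coefficient} contains the degree argument and both parts of the combination theorem. Theorem~\ref{compact} is proved in Section~\ref{s:compact}, which ends with two further uses of the method. Theorem~\ref{negative} is proved in Section~\ref{s:negative}, independently of the positive results.

\section{Doubling along subgroups detected by a matrix coefficient}\label{s:coefficient}

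In this section we prove the following form of \cite[Thm.~2.1]{DT}. There the cases $k=1$ and $k\geq2$ are treated in turn, and the latter requires dimension $n^2+1$. Products of matrix groups are embedded block-diagonally.

\begin{theorem}\label{block}
Let $\mathsf{R}$ be an integral domain, let $1\leq k<n$, and let $\Gamma_1,\Gamma_2<\GL_n(\mathsf{R})$ have a common subgroup $\Lambda<\{I_k\}\times\GL_{n-k}(\mathsf{R})$. Assume that $\Lambda$ contains every element of $\Gamma_1\cup\Gamma_2$ whose top-left $k\times k$ block is $I_k$. Then $\Gamma_1\ast_\Lambda\Gamma_2$ embeds in $\GL_{n+1}(\mathsf{R}[s,t])$, and in $\GL_{n+1}(\mathsf{R}[t])$ if $k=1$.
\end{theorem}

A \emph{reduced word} in $\Gamma_1\ast_\Lambda\Gamma_2$ is a product $\gamma_1\cdots\gamma_\ell$, $\ell\geq1$, whose letters come alternately from $\Gamma_1\smallsetminus\Lambda$ and $\Gamma_2\smallsetminus\Lambda$, starting with either. By the normal form theorem \cite[\S I.1.2]{Serre}, the factors embed in the amalgam, and the reduced words represent exactly the elements outside $\Lambda$.

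\begin{lemma}\label{transvection}
Let $\mathsf{R}$ be an integral domain and $\Lambda$ a common subgroup of $\Gamma_1,\Gamma_2<\GL_m(\mathsf{R})$. Let $v$ be a column vector and $f$ a row vector over $\mathsf{R}$ such that
\begin{itemize}
\item $\lambda v=v$ and $f\lambda=f$ for all $\lambda\in\Lambda$; and
\item an element $\gamma\in\Gamma_1\cup\Gamma_2$ satisfies $f\gamma v=0$ if and only if $\gamma\in\Lambda$.
\end{itemize}
Then the inclusion of $\Gamma_1$ and the conjugate by $u:=I+tvf$ of the inclusion of $\Gamma_2$ define a faithful representation $\rho:\Gamma_1\ast_\Lambda\Gamma_2\to\GL_m(\mathsf{R}[t])$.
\end{lemma}

\begin{proof}
Taking $\gamma=I$ gives $fv=0$, so $u^{-1}=I-tvf$, $fu=f$, and $uv=v$. Since $u$ commutes with $\Lambda$, the representation $\rho$ is well defined, and it is injective on $\Lambda$. For a reduced word $w=\gamma_1\cdots\gamma_\ell$, we have
\[
f\rho(w)v=f\gamma_1(I\pm tvf)\gamma_2\cdots(I\pm tvf)\gamma_\ell v.
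\]
The coefficient of $t^{\ell-1}$ is $\pm(f\gamma_1v)\cdots(f\gamma_\ell v)\neq0$. As $fIv=0$, it follows that $\rho(w)\neq I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{block}]
Consider the vectors
\[
x:=(1,s,\ldots,s^{k-1},0,\ldots,0)^{\mathsf T},\qquad
y:=(1,s^k,\ldots,s^{k(k-1)},0,\ldots,0)
\]
of length $n$. Regard the $\Gamma_i$ as subgroups of $\GL_n(\mathsf{R})\times\{1\}$, and set $v:=\binom{x}{1}$ and $f:=(y,\,-yx)$. Both are fixed by $\Lambda$, and
\[
f\gamma v=\sum_{i,j=1}^k(\gamma_{ij}-\delta_{ij})\,s^{k(i-1)+j-1}.
\]
The exponents are distinct, so this vanishes exactly when the top-left $k\times k$ block of $\gamma$ is $I_k$. Apply Lemma~\ref{transvection} over $\mathsf{R}[s]$. If $k=1$, then $s$ does not occur, and the lemma applies over $\mathsf{R}$.
\end{proof}

\section{Doubling along zero sets of bi-invariant functions}\label{s:compact}

We now turn to Theorem~\ref{compact}. A function $P$ on a group $\Gamma$ is \emph{$\Lambda$-bi-invariant} if $P(axb)=P(x)$ for all $a,b\in\Lambda$ and $x\in\Gamma$. Its \emph{translates} are the functions $x\mapsto P(x\gamma)$ for $\gamma\in\Gamma$.

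\begin{lemma}\label{function}
Let $K$ be a field and $\Lambda<\Gamma<\GL_n(K)$. Suppose that $\Lambda$ is the zero set of a $\Lambda$-bi-invariant function $P:\Gamma\to K$ whose translates span a space $V$ of finite dimension $d$. Then $\Gamma\ast_\Lambda\Gamma$ embeds in $\GL_{n+d}(K[t])$.
\end{lemma}

\begin{proof}
Let $\Gamma$ act on $V$ by $(\gamma F)(x):=F(x\gamma)$. The action on $K^n\oplus V$ is faithful. Take $v:=(0,P)$, and let $f$ be the linear form $(\xi,F)\mapsto F(1)$. Then $\Lambda$ fixes $v$ because $P$ is right-invariant. Every $F\in V$ inherits left-invariance from $P$, so $F(\lambda)=F(1)$ for $\lambda\in\Lambda$; that is, $\Lambda$ fixes $f$. Finally, $f\gamma v=P(\gamma)$, so Lemma~\ref{transvection} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{compact}]
Let $E$ be the space of polynomials over $K$ of degree at most $2r$ in the $n^2$ matrix entries, and let $E_\R:=E\otimes_K\R$. The equations of $\mathsf{C}$ span a finite-dimensional space, so finitely many of them, say $p_1,\ldots,p_k$, suffice. Then $Q:=p_1^2+\cdots+p_k^2\in E$ is zero on $\mathsf{C}$ and positive on the rest of $\SL_n(\R)$.

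Let $\mathsf{L}<\mathsf{C}$ be the closure of $\Lambda$ in the usual topology. The compact group $\mathsf{L}\times\mathsf{L}$ acts on $E_\R$ by left and right multiplication of the variable. Average $Q$ with respect to the Haar probability measure:
\[
P(x):=\int_{\mathsf{L}\times\mathsf{L}}Q(a^{-1}xb)\,da\,db.
\]
The polynomial $P\in E_\R$ is $\Lambda$-bi-invariant. It is again zero on $\mathsf{C}$ and positive on the rest of $\SL_n(\R)$, since $a^{-1}xb\in\mathsf{C}$ if and only if $x\in\mathsf{C}$.

We check that $P$ has coefficients in $K$. For an $(\mathsf{L}\times\mathsf{L})$-invariant inner product on $E_\R$, averaging is the orthogonal projection onto the fixed vectors. As $\Lambda$ is dense in $\mathsf{L}$, it is therefore the projection onto the first summand in
\[
E_\R=\Big(\bigcap_{g\in\Lambda\times\Lambda}\ker(g-1)\Big)\oplus\Big(\sum_{g\in\Lambda\times\Lambda}\operatorname{im}(g-1)\Big).
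\]
Each $g\in\Lambda\times\Lambda$ preserves $E$, so both summands are defined over $K$, and hence so is the projection. Thus $P\in E$.

The translates of $P$ under $\SL_n(K)$ also lie in $E$, which has dimension $\binom{n^2+2r}{2r}$. Lemma~\ref{function} therefore embeds the double in $\GL_m(K[t])$. The image lies in $\SL_m(K[t])$ because $\SL_n(K)$ is perfect.
\end{proof}

The following two remarks are not needed for the theorems of this note.

\begin{remark}
Douba and Tsouvalas treat stabilizers of reflective submanifolds by a criterion involving unipotents \cite[\S4]{DT}. Linearity of doubles under this criterion also follows from Lemma~\ref{function}. Let $\Lambda<\Gamma<\GL_n(K)$, let $\phi,\psi:\Gamma\to\GL_q(K)$ be representations that agree on $\Lambda$, and suppose that $\phi(\gamma)^{-1}\psi(\gamma)$ is unipotent only for $\gamma\in\Lambda$. The function
\[
P(\gamma):=\det\big(sI-\phi(\gamma)^{-1}\psi(\gamma)\big)-(s-1)^q
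\]
is $\Lambda$-bi-invariant with zero set $\Lambda$. Its translates are polynomials of degree at most $2q$ in the entries of $\phi(\gamma)^{-1}$ and $\psi(\gamma)$, so the lemma applies over $K(s)$.
\end{remark}

\begin{remark}
With some invariant theory, compactness can be replaced by anisotropy: \emph{if $K$ has characteristic zero and $\bH<\SL_n$ is a reductive $K$-anisotropic $K$-subgroup, then $\SL_n(K)\ast_{\bH(K)}\SL_n(K)$ is linear.}

To see this, we use a theorem of Kempf \cite[Thm.~4.2, Cor.~4.3]{Kempf}. For a $K$-action of a connected reductive group on an affine variety, if the orbit closure of a $K$-point $x$ meets a closed invariant $K$-subvariety $S$, then $\lim_{z\to0}\mu(z)x$ exists and lies in $S$ for some cocharacter $\mu$ defined over $K$. Let $\bH\times\bH$ act on the space of $n\times n$ matrices, and take $S=\bH$. The only $K$-cocharacter is trivial, so for $x\in\SL_n(K)\smallsetminus\bH(K)$ the Zariski-closure of $\bH^\circ x\bH^\circ$ misses $\bH$. So does that of $\bH x\bH$, which is a finite union of two-sided translates of the former by elements of $\bH$. Invariants of a reductive group separate disjoint closed invariant sets \cite[Cor.~1.2]{GIT}, and the space of bi-invariant polynomials vanishing on $\bH$ is defined over $K$. By the Hilbert basis theorem, $\bH(K)$ is thus the common zero set in $\SL_n(K)$ of finitely many bi-invariant polynomials $P_0,\ldots,P_k$ over $K$. Apply Lemma~\ref{function} over $K(s)$ to $\sum_js^jP_j$.

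By the normal form theorem, $\Gamma\ast_{\Gamma\cap\bH}\Gamma$ is then linear for every $\Gamma<\SL_n(K)$. This answers the question following \cite[Thm.~1.6]{DT} when $\Gamma$ consists of $K$-points and $\Lambda$ is the whole intersection.
\end{remark}

\section{Doubling along noncocompact subgroups}\label{s:negative}

It remains to prove Theorem~\ref{negative}. As in \cite{DT}, we rely on the classical theory of lattices, which we use in the form of two statements. The first combines the arithmeticity and superrigidity theorems of Margulis \cite[Ch.~VIII, IX]{Margulis} and, in rank one, of Corlette \cite{Corlette} and Gromov--Schoen \cite{GS}. For this formulation, see \cite[\S2]{BL} or \cite[\S\S5.2, 16.4]{Morris}; for positive characteristic in rank one, see \cite[Prop.~3.2]{CST}.

\begin{theorem}\label{rigidity}
Let $\Gamma<\mathsf{G}$ be an infinite lattice as in Theorem~\ref{negative}. There exist a connected, simply connected, almost $\Q$-simple $\Q$-group $\bG$, a morphism of real algebraic groups $\phi:\bG(\R)\to\mathsf{G}$, and a finite-index subgroup $\Delta<\bG(\Z)$ that $\phi$ maps isomorphically onto a finite-index subgroup of $\Gamma$. The group $\Delta$ is finitely generated and is not linear in positive characteristic. Every homomorphism $\Delta\to\GL_d(\CC)$ agrees on a finite-index subgroup with an algebraic representation of $\bG(\CC)$.
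\end{theorem}

Here $\bG(\R)$ may have compact factors, which is why no bounded error term appears. The second statement is the compactness criterion of Borel--Harish-Chandra \cite{BHC} and Mostow--Tamagawa \cite{MT}; see also \cite[Thm.~4.12]{PR}.

\begin{theorem}\label{godement}
Let $\bH$ be a linear algebraic $\Q$-group, not necessarily connected or reductive. If $\bH(\Z)$ is not cocompact in $\bH(\R)$, then there is a nontrivial cocharacter $\mathbf{G}_m\to\bH$ defined over $\Q$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{negative}]
Take $\bG$, $\phi$, and $\Delta$ from Theorem~\ref{rigidity}, and identify $\Delta$ with $\phi(\Delta)$. Write $\iota_1,\iota_2$ for the two inclusions of $\Gamma$ in the double. The double is finitely generated and linear, necessarily in characteristic zero, so it has a faithful representation $\rho$ into some $\GL_d(\CC)$. After shrinking $\Delta$, we may assume that $\rho\iota_1$ and $\rho\iota_2$ agree on $\Delta$ with algebraic representations $\rho_1$ and $\rho_2$ of $\bG(\CC)$.

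Let $\bH$ be the Zariski-closure of $\Delta\cap\Lambda$ in $\bG$. It is a $\Q$-subgroup on which $\rho_1=\rho_2$. Since $\rho$ is faithful and $\iota_1(\gamma)=\iota_2(\gamma)$ only for $\gamma\in\Lambda$, we obtain
\begin{equation}\label{equalizer}
\Delta\cap\bH=\Delta\cap\Lambda.
\end{equation}
Thus $\Delta\cap\Lambda$ has finite index in $\bH(\Z)$. Moreover $\bH\neq\bG$, because $\Lambda$ has infinite index in $\Gamma$.

Suppose that $\Lambda$ is not cocompact in its Zariski-closure in $\mathsf{G}$. That closure contains $\phi(\bH(\R))$ as an open, hence finite-index, subgroup. So $\Delta\cap\Lambda$ is not cocompact in $\bH(\R)$, and neither is $\bH(\Z)$. Theorem~\ref{godement} supplies a nontrivial $\Q$-cocharacter $\mu$ of $\bH$.

Let $\mathfrak{h}\subsetneq\mathfrak{g}$ be the Lie algebras of $\bH$ and $\bG$ over $\Q$, and let $\mathfrak{g}=\bigoplus_{k\in\Z}\mathfrak{g}_k$ be the weight decomposition under $\mu$. The subalgebra generated by the $\mathfrak{g}_k$ with $k\neq0$ is normalized by $\mathfrak{g}_0$, and is therefore an ideal. It is nonzero since $\bG$ has finite center, so it equals the simple algebra $\mathfrak{g}$. Hence there is some $X\in\mathfrak{g}_k\smallsetminus\mathfrak{h}$ with $k\neq0$. In any algebraic representation, $X$ shifts the weights of $\mu$ by $k$, and in particular is nilpotent. After multiplying $X$ by a positive integer, we thus have $u:=\exp X\in\Delta$.

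No power $u^j$ with $j\neq0$ lies in $\bH$. Otherwise the polynomial map $z\mapsto\exp(zX)$ would take values in $\bH$ on $j\Z$, hence everywhere, forcing $X\in\mathfrak{h}$. By \eqref{equalizer} and the normal form theorem, $\iota_1(u)$ and $\iota_2(u)$ generate a free group of rank two, and so do $\rho_1(u)$ and $\rho_2(u)$.

However, $\rho_1\circ\mu=\rho_2\circ\mu$ defines a single weight decomposition of $\CC^d$, and both $d\rho_1(X)$ and $d\rho_2(X)$ shift its weights by $k$. In a basis ordered by weight, $\rho_1(u)$ and $\rho_2(u)$ are therefore simultaneously unitriangular. They generate a nilpotent group, a contradiction.
\end{proof}

\end{document}
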